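\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Pcal}{\mathcal P}
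\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\bchi}{\boldsymbol\chi}

\title[An asymptotic formula in Erd\H{o}s Problem 768]{An Asymptotic Formula in Erd\H{o}s Problem 768: Counting Integers with the Sylow Divisor Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the number $A(x)$ of integers $n\le x$ that have, for each prime $p\mid n$, a divisor $d>1$ congruent to $1$ modulo $p$. Li recently found the leading term of $\log(x/A(x))$. We show that
\[
 A(x)\sim\#\Bigl\{n\le x:P^+(n)\le\frac{\e^\gamma}{2}\,\tau(n)\Bigr\},
\]
where $P^+(n)$ is the largest prime factor of $n$ and $\tau(n)$ is the number of its divisors, and we evaluate both sides by an explicit saddle-point formula. The relative error is a negative power of $\log x$, and the result is unconditional. The proof combines high moments from the large sieve, a joint Poisson law for subset products, and a two-dimensional local limit theorem.
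\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s Problem~768 concerns the set $\Acal$ of positive integers $n$ in which every prime $p\mid n$ has a \emph{witness}, that is, a divisor $d\mid n$ with $d>1$ and $d\equiv1\pmod p$. Let $A(x)$ be the number of elements of $\Acal$ up to $x$, and put
\[
 L:=\log x,\qquad L_2:=\log L,\qquad L_3:=\log L_2,\qquad \alpha:=\log2 .
\]
Answering the question of Erd\H{o}s, Li \cite{Li} proved that
\begin{equation}\label{eq:Li}
 \log\frac{x}{A(x)}\sim\frac{\sqrt L\,L_2}{2\sqrt\alpha}.
\end{equation}
This determines $A(x)$ up to a factor $\exp(o(\sqrt L\,L_2))$. Here we determine it up to a factor $1+o(1)$.

To state the result, let $\gamma$ be Euler's constant and define
\begin{gather*}
 I(s):=\int_0^s\frac{\e^v-1}{v}\,dv,\qquad
 G(\kappa):=\prod_p\Bigl(1-\frac1p\Bigr)^{2^\kappa}\sum_{j\ge0}\frac{(j+1)^\kappa}{p^j},\\
 \Phi(s,\kappa,Y):=-\frac{sL}{Y}-\kappa Y+2^\kappa\bigl(I(s)+\log Y+\gamma\bigr)+\log G(\kappa),\\
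 \Phi^*:=\min_{1\le s,\kappa\le L_2}\ \max_{Y>0}\ \Phi(s,\kappa,Y).
\end{gather*}
Let $(s,\kappa)$ be any point at which the minimum is attained. With $I,I',I''$ evaluated at $s$, put
\[
 z:=2^\kappa,\qquad \Delta:=II''-I'^2,\qquad
 \Vcal:=\alpha^2z^3\bigl(4II'^2+(I+2sI')\Delta\bigr).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, as $x\to\infty$,
\begin{align*}
 A(x)&=\bigl(1+O(L^{-c})\bigr)\,\#\Bigl\{n\le x:P^+(n)\le\frac{\e^\gamma}{2}\,\tau(n)\Bigr\}\\
 &=\bigl(1+O(L^{-c})\bigr)\Bigl(\frac{\e^\gamma}{2}\Bigr)^{\kappa}\frac{x\,\e^{\Phi^*}}{\sqrt{2\pi\Vcal}} .
\end{align*}
Here $s\sim L_2/4$, $\kappa\sim L_2/(4\alpha)$ and $\Vcal\sim4\sqrt\alpha\,L^{3/2}$.
\end{theorem}

Expanding $\Phi^*$ recovers \eqref{eq:Li} and gives the terms that follow it.

\begin{corollary}\label{cor:expansion}
As $x\to\infty$,
\[
 \log\frac{x}{A(x)}=\frac{\sqrt L}{2\sqrt{\log 2}}
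 \Bigl(L_2+2L_3-2-\log(16\log2)+O\Bigl(\frac{L_3}{L_2}\Bigr)\Bigr).
\]
\end{corollary}

The arithmetic content of Theorem~\ref{thm:main} is that the numbers of witnesses of the various primes $p\mid n$ behave like independent Poisson variables with means $\tau(n)/2p$. This holds with a much smaller error term.

\begin{theorem}\label{thm:comparison}
Let $b(n):=\prod_{p\mid n}(1-\e^{-\tau(n)/2p})$ and $B(x):=\sum_{n\le x}b(n)$. Then
\[
 A(x)=\bigl(1+O\bigl(\exp(-\tfrac13L^{1/100})\bigr)\bigr)B(x).
\]
\end{theorem}

By Sylow's theorems, $\Acal$ contains the order of every nonabelian finite simple group. Early work on the density of these orders is due to Dornhoff \cite{Dornhoff} and to Dornhoff and Spitznagel \cite{DS}, and the set $\Acal$ appears in Erd\H{o}s \cite{Erdos}. The closest work to ours is \cite{Li}, and we know of no earlier sharpening of \eqref{eq:Li}. We do not use the results of \cite{Li}, but we take three ideas from it: sampling primes from logarithmic layers, removing exceptional moduli by the large sieve, and recovering a prime as a factor of $d-1$ from its witness $d$.

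The Poisson law for subset sums of uniform random elements of an abelian group is due to Erd\H{o}s and Hall \cite{EH}. Our version follows the factorial-moment argument of Ma and Tang \cite{MT}, including their bound for the intersection of a subspace with the Boolean cube. We extend it to several groups of composite order at once, and to variables that are only Fourier-uniform. The saddle-point method is used in the manner of Hildebrand and Tenenbaum \cite{HT}.

\subsection*{Outline of the proof}
We first evaluate $B(x)$ and then compare $A(x)$ with it.

\paragraph{The model sums.}
We weight integers by $\tau(n)^\kappa n^{-1+s/Y}$, with a cutoff on primes near $\e^Y$, and prove a local limit theorem for $(\log n,\log\tau(n))$. The shape of the cutoff affects the answer through a single number. That number is $\gamma-\log2$ both for $b(n)$ and for the condition $P^+(n)\le\e^\gamma\tau(n)/2$.

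\paragraph{Large primes.}
Allowing prime factors up to $\e^u\tau(n)$ multiplies the number of candidates by about $\e^{\kappa u}$. To beat this we must exploit the witnesses of many more than $\kappa$ primes simultaneously. Witnesses with many prime factors are controlled by characters. Witnesses with few prime factors define a sparse graph, and the primes in an independent set of this graph can be recovered from the others.

\paragraph{The remaining primes.}
Few prime factors are then close to $\tau(n)$, and they obey a joint Poisson law. The smaller ones have witnesses with overwhelming probability. For the smallest we use a combinatorial argument, so exceptional zeros play no role.

\section{Notation and elementary estimates}

Throughout, $x$ is sufficiently large, implied constants are absolute, and $c$ is a positive absolute constant that may change from line to line. The letters $p,q$ denote primes, $P^+(1)=1$, and $\|\cdot\|$ is the distance to the nearest integer. Put
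\[
 T:=\sqrt{L/\alpha},\quad \ell:=\log T,\quad W:=\lfloor T/\ell\rfloor,\quad
 w:=\e^W,\quad H:=T^{1/50},\quad M:=x\e^{\Phi^*}.
\]
We use the prime number theorem $\pi(y)=\operatorname{li}(y)+O(y\e^{-c\sqrt{\log y}})$, Mertens' formula with the corresponding error term, and the following standard results.

\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=3em]
\item\label{LS} \emph{Large sieve} \cite[Chapter 7]{IK}. With the star denoting primitive characters,
\[
 \sum_{d\le Q}\ \sideset{}{^*}\sum_{\chi\bmod d}\Bigl|\sum_{n\le N}a_n\chi(n)\Bigr|^2\ll(N+Q^2)\sum_{n\le N}|a_n|^2 .
\]
\item\label{BT} \emph{Brun--Titchmarsh} \cite{MV}. An interval of length $y>p$ contains at most $2y/((p-1)\log(y/p))$ primes in any reduced class modulo $p$.
\item\label{Baker} \emph{Baker} \cite[Theorem 3.1]{Baker}. There is $C_0\ge1$ such that $\|j\log3/\log2\|\gg|j|^{-C_0}$ for all integers $j\ne0$.
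\item\label{Scherk} \emph{Scherk} \cite{Scherk}. Let $\Sigma,\Sigma'$ be finite subsets of an abelian group, both containing $1$. If $1=1\cdot1$ is the only representation of $1$ in $\Sigma\Sigma'$, then $|\Sigma\Sigma'|\ge|\Sigma|+|\Sigma'|-1$.
\item\label{Selberg} \emph{Selberg} (see \cite{Vaaler}). For $N>0$, the indicator of a bounded interval has a majorant and a minorant at $L^1$-distance $O(1/N)$ from it, with Fourier transforms supported in $[-N,N]$.
\end{enumerate}

In the next lemma and the first paragraph of the proof of Lemma~\ref{lem:saddle}, $s$ and $\kappa$ are variables. Elsewhere they are the minimizing values.

\begin{lemma}[Local factors]\label{lem:local}
Let $\kappa\ge1$, $z=2^\kappa$ and $3/4\le\sigma\le1$. Put $f_p(\sigma):=\sum_{j\ge0}(j+1)^\kappa p^{-j\sigma}$, and let $j_p$ take the value $j$ with probability $(j+1)^\kappa p^{-j\sigma}/f_p(\sigma)$. Then
\[
 \log f_p(\sigma)\ll\kappa\log2\kappa,\qquad \E j_p\ll\kappa,\qquad \E j_p^2\ll\kappa^2 .
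\]
If $p^\sigma\ge2z$, then each of $\log f_p(\sigma)$, $\E j_p$, $\E j_p^2$ and $\alpha^{-1}\E\log(j_p+1)$ equals $zp^{-\sigma}+O(z^2p^{-2\sigma})$. Moreover, $\log G(\kappa)$ and $(\log G)'(\kappa)$ are $O(z\log2\kappa)$.
\end{lemma}

\begin{proof}
For $j\ge4\kappa$, consecutive terms of $f_p$ have ratio at most $\e^{1/4}2^{-3/4}<4/5$. This gives the first assertion. The second follows from $(j+1)^\kappa\le z^j$. For the third, take $\sigma=1$ and note that
\[
 (\log G)'(\kappa)=\sum_p\bigl(\alpha z\log(1-1/p)+\E\log(j_p+1)\bigr).
\]
In this series and in that for $\log G$, the $O(z/\kappa)$ primes below $2z$ contribute $O(z\log2\kappa)$, and each larger prime contributes $O(z^2/p^2)$.
\end{proof}

\begin{lemma}[The saddle point]\label{lem:saddle}
Let $Y_0$ maximize $\Phi(s,\kappa,\cdot)$. Then
\begin{equation}\label{eq:saddle}
 zI'=\frac L{Y_0},\qquad
 \alpha z(I+\log Y_0+\gamma)+(\log G)'(\kappa)=Y_0,\qquad
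 \kappa Y_0=\frac{sL}{Y_0}+z=z\e^s .
\end{equation}
Furthermore $s\sim\alpha\kappa\sim\ell/2$, $z\asymp\sqrt{T\ell}$, $Y_0\sim\alpha T$, $zI\sim T$, $\Delta\sim I^2/s^2$, $\Vcal\sim4\alpha^2T^3$, and
\begin{equation}\label{eq:Phi-exp}
 -\Phi^*=T\bigl(\ell+\log(\ell/2)-1+O(\log\ell/\ell)\bigr).
\end{equation}
In particular $M=x\exp(-(1+o(1))T\ell)$.
\end{lemma}

\begin{proof}
Let $1\le s,\kappa\le L_2$, and write $r=\alpha\kappa$ and $r+s=\log(T\ell)+v$. At $Y=\sqrt{sL/\kappa}$ we have $\log Y\sim\ell$, so $z(\log Y+\gamma)+\log G(\kappa)\ge0$ by Lemma~\ref{lem:local}. Since $I(s)\gg\e^s/\ell$,
\[
 \max_Y\Phi\ge-2T\sqrt{rs}+\e^rI(s)
 \ge T\bigl(-\log(T\ell)-v+c\e^v+(\sqrt r-\sqrt s)^2\bigr).
\]
At $r=s=\frac12\log(T\ell)$, the inequality $\log Y\le\ell+Y/T$ gives $\max_Y\Phi\le-T\log(T\ell)+O(T)$. Hence any minimizer has $v=O(1)$ and $\sqrt r-\sqrt s=O(1)$. It is therefore an interior point, with $r\sim s\sim\ell/2$.

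The function $\Phi$ is strictly concave in $Y$, and its maximum point depends smoothly on $(s,\kappa)$. So all three partial derivatives vanish at $(s,\kappa,Y_0)$, which is \eqref{eq:saddle}. The third equation gives $Y_0\sim\alpha T$. Since $z=T^{1/2+o(1)}$, the second gives
\begin{equation}\label{eq:YzI}
 Y_0=\alpha zI\,\bigl(1+O(T^{-1/2+o(1)})\bigr).
\end{equation}
Integration by parts shows that $I$, $I'$ and $I''$ equal $\e^s/s$ times
\[
 1+s^{-1}+2s^{-2}+O(s^{-3}),\qquad 1+O(\e^{-s}),\qquad 1-s^{-1}+O(\e^{-s}),
\]
respectively. This gives the estimates for $\Delta$ and $\Vcal$. With \eqref{eq:saddle} and \eqref{eq:YzI} it also gives $(\alpha T/Y_0)^2=1-1/s+O(s^{-2})$. The third equation now yields $r=s-1+O(1/s)$ and $\e^{r+s}=sT(1+O(1/s))$. Thus $z\asymp\sqrt{T\ell}$ and $2s-1=\ell+\log s+O(1/s)$. Finally,
\[
 -\Phi^*=2sL/Y_0-Y_0/\alpha+O(T^{2/3})=T\bigl(2s-2+O(1/s)\bigr),
\]
and \eqref{eq:Phi-exp} follows.
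\end{proof}

By \eqref{eq:saddle}, the loss incurred in moving $Y$ away from $Y_0$ is the convex function
\begin{equation}\label{eq:D}
 D(Y):=\Phi^*-\Phi(s,\kappa,Y)=\frac{sL(Y-Y_0)^2}{YY_0^2}
 +z\Bigl(\frac Y{Y_0}-1-\log\frac Y{Y_0}\Bigr)\ge0 .
\end{equation}

A \emph{cutoff} is a nonincreasing function $g:\R\to[0,1]$ with $|g(v)-\one_{v\le0}|\le3\e^{-|v|}$. Put $\gamma_g:=\int_\R(g(v)-\one_{v\le0})\,dv$. From now on, a parameter $Y\in[W,L]$ is always accompanied by $\sigma:=1-s/Y$. Define
\[
 g_Y(n):=\prod_{p\mid n}g(\log p-Y),\qquad F_g(Y):=\sum_{n\ge1}g_Y(n)\tau(n)^\kappa n^{-\sigma},
\]
and write $F(Y)$ when $g=\one_{v\le0}$. Put $w_0:=\exp(\ell^3)$, and let $\nu$ be the measure
\[
 d\nu(u):=z\,g(u-Y)\,\e^{su/Y}\,\frac{du}{u}\qquad(u>\ell^3).
\]

\begin{lemma}[The weighted Euler product]\label{lem:euler}
Uniformly for $W\le Y\le L$, we have $\log F_g(Y)\ll T$ and
\begin{equation}\label{eq:euler}
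 x^\sigma\e^{-\kappa Y}F_g(Y)=M\exp\bigl(-D(Y)+\gamma_g\kappa Y_0/Y+O(T^{-1/3})\bigr).
\end{equation}
In particular, $x^\sigma F_g(Y)\le x\e^{-T\ell^2/4}$ when $Y=W$.
\end{lemma}

\begin{proof}
For $|\xi|\le T$ and real $\theta$, partial summation from the prime number theorem gives
\begin{equation}\label{eq:large}
 \prod_{p>w_0}\Bigl(1+g(\log p-Y)\sum_{j\ge1}\frac{(j+1)^{\kappa+i\theta}}{p^{j(\sigma-i\xi)}}\Bigr)
 =\exp\Bigl(\int\e^{i(\xi u+\alpha\theta)}\,d\nu(u)+O(T^{-10})\Bigr).
\end{equation}
Indeed, the nonlinear terms contribute $O(z^2w_0^{-1/2})$, the function $g(u-Y)\e^{su/Y}$ has supremum and total variation $O(\e^s)$, and $\e^{-c\sqrt{\log w_0}}$ is smaller than any fixed power of $1/T$. Compare $g$ with $\one_{v\le0}$ and use $z\e^s=\kappa Y_0$. This gives
\begin{equation}\label{eq:mass}
 \nu(\R)=z\bigl(I+\log(Y/\ell^3)\bigr)+\gamma_g\kappa Y_0/Y+O(T^{-1/3}).
\end{equation}

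For $p\le w_0$ we have $g(\log p-Y)=1+O(\e^{-W/2})$, so these factors may be replaced by $1$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:smallvar}
 \sum_{p\le w_0}(\log p)^2\,\E j_p^2\le T^{1/2+o(1)},
\end{equation}
and the same holds with $\sigma$ replaced by any point of $[\sigma,1]$. The $\sigma$-derivatives of $\log f_p$ and of $\E\log(j_p+1)$ are $O(\E j_p^2\log p)$, and $1-\sigma\ll\ell^2/T$. We may therefore move $\sigma$ to $1$ and apply Mertens' formula, obtaining
\begin{align}
 \sum_{p\le w_0}\log f_p(\sigma)&=\log G(\kappa)+z(\log\ell^3+\gamma)+O(T^{-1/3}),\label{eq:small0}\\
 \sum_{p\le w_0}\E\log(j_p+1)&=(\log G)'(\kappa)+\alpha z(\log\ell^3+\gamma)+O(T^{-1/3}).\label{eq:small1}
\end{align}
Now \eqref{eq:large}, \eqref{eq:mass} and \eqref{eq:small0} give \eqref{eq:euler} and $\log F_g(Y)\ll T$. The last assertion holds because $sL/W\sim\frac\alpha2T\ell^2$.
\end{proof}

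\section{Two subset-product lemmas}

The first lemma will be applied to primes comparable with $\tau(n)$, and to all smaller primes exceeding $w$.

\begin{lemma}[Joint Poisson law]\label{lem:poisson}
Let $\Gamma_1,\dots,\Gamma_K$ be finite cyclic groups, where $K\le H^2$, and let $\Omega_i\subseteq\Gamma_i$ satisfy $1\le|\Omega_i|\le\exp(2T^{2/3})$. Let $X_1,\dots,X_m$ be independent random elements of $\Gamma=\prod_i\Gamma_i$, where $T^{9/10}\le m\le3T$. Suppose that
\[
 |\E\chi(X_j)|\le\rho:=\exp(-T^{9/10})
\]
for all $j$ and all nontrivial characters $\chi$ of $\Gamma$, and that $\lambda_i:=2^m|\Omega_i|/|\Gamma_i|\le H^2$ for all $i$. Let $Z_i$ count the nonempty $S\subseteq\{1,\dots,m\}$ for which the $i$th component of $\prod_{j\in S}X_j$ lies in $\Omega_i$. Then
\[
 \PP(Z_i\ge1\text{ for all }i)=\prod_{i=1}^K(1-\e^{-\lambda_i})+O(\e^{-H^4}).
\]
\end{lemma}

\begin{proof}
Put $r_0=\lceil H^5\rceil$ and $E=\exp(T^{4/5})$, and write $(Z)_r$ for the falling factorial. We shall show that, whenever $r_1+\dots+r_K\le r_0$,
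\begin{equation}\label{eq:moments}
 \E\prod_i(Z_i)_{r_i}=\prod_i\lambda_i^{r_i}+O\bigl(\exp(-T^{9/10}/4)\bigr).
\end{equation}
An $r\times m$ matrix $C$ with entries $0,1$ acts on $\Gamma_i^m$ by forming the subset products specified by its rows. Let $X^{(i)}\in\Gamma_i^m$ be the vector of $i$th components. The left side of \eqref{eq:moments} is the sum of
\begin{equation}\label{eq:system}
 \PP\bigl(C_iX^{(i)}=\mathbf d_i\text{ for all }i\bigr)
\end{equation}
over all $\mathbf d_i\in\Omega_i^{r_i}$ and all such $r_i\times m$ matrices $C_i$ with distinct nonzero rows.

\emph{Uniform variables.} Suppose first that the $X_j$ are uniform. The $Z_i$ are then independent, so we fix $i$ and write $r=r_i\ge1$. Let $\Lambda\subseteq\Z^r$ be the lattice generated by the columns of a matrix $C$, and let $d$ be its rank. We need three facts.

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
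\item At most $2^{r^3}$ lattices occur. Indeed, $d$ independent columns generate a sublattice of index at most $d!$ in $\Lambda$, and each further column that is needed at least halves the index. So $r^2$ columns suffice to generate $\Lambda$.
\item The vector $CX^{(i)}$ takes any given value with probability at most $r!\,|\Gamma_i|^{-d}$, because a nonsingular $d\times d$ submatrix has a kernel of size at most $d!$ on $\Gamma_i^d$. If $\Lambda=\Z^r$, then $CX^{(i)}$ is uniform.
\item The lattice $\Lambda$ contains at most $2^d$ points of $\{0,1\}^r$, and at most $2^{r-1}$ if $\Lambda\ne\Z^r$. If $\Lambda\ne\Z^r$ and the rows of $C$ are distinct and nonzero, it contains at most $\frac342^d$.
\end{enumerate}
To prove (iii), choose $d$ coordinates that determine a point of $\Lambda$; this gives the first bound. A proper lattice omits some standard basis vector, so it contains at most one end of each edge of the cube in that direction. This gives the second bound, and the third when $d=r$. If $d<r$, any further coordinate is a linear form in the chosen ones, and this form is neither zero nor one of the coordinates. If it has one nonzero coefficient, it lies in $\{0,1\}$ on half of $\{0,1\}^d$. Otherwise it takes at least three values as two suitable variables range over $\{0,1\}^2$, so it lies in $\{0,1\}$ on at most three quarters of $\{0,1\}^d$.

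We have $2^m/|\Gamma_i|\le H^2$. Hence the matrices with $\Lambda\ne\Z^r$ contribute at most
\[
 2^{r^3}r!\,|\Omega_i|^rH^{2r}(3/4)^m\le E(3/4)^m
\]
to $\E(Z_i)_r$. There are $2^{rm}(1+O(2^{r^3-m}))$ matrices with $\Lambda=\Z^r$, and all have distinct nonzero rows. Thus $\E(Z_i)_r=\lambda_i^r+O(E(3/4)^m)$. Since $\log(4/3)>1/4$, this proves \eqref{eq:moments} for uniform variables. The same facts show that, on summing over \emph{all} $r\times m$ matrices with entries $0,1$,
\begin{equation}\label{eq:crude}
 \sum_C\PP_{\mathrm{unif}}\bigl(CX^{(i)}=(1,\dots,1)\bigr)\le2^{r^3}r!\,H^{2r}.
\end{equation}

\emph{General variables.} Put $r=\sum_ir_i$. Stack the $C_i$ into an $r\times m$ matrix with columns $\mathbf c_1,\dots,\mathbf c_m$. For $\bchi\in\prod_i\widehat\Gamma_i^{\,r_i}$ and $\mathbf c\in\{0,1\}^r$, let $\bchi^{\mathbf c}\in\widehat\Gamma$ be the product of the entries of $\bchi$ selected by $\mathbf c$. Let $N(\bchi)\ge1$ count the $\mathbf c$ with $\bchi^{\mathbf c}=1$. By orthogonality, \eqref{eq:system} equals
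\[
 \prod_i|\Gamma_i|^{-r_i}\sum_{\bchi}\overline{\bchi(\mathbf d)}\prod_{j=1}^m\E\bchi^{\mathbf c_j}(X_j).
\]
The terms in which every $\bchi^{\mathbf c_j}$ is trivial give its value for uniform variables. Summed in absolute value over all matrices and all $\mathbf d$, the other terms are at most
\[
 \prod_i\Bigl(\frac{|\Omega_i|}{|\Gamma_i|}\Bigr)^{r_i}\sum_{\bchi}\bigl((N(\bchi)+2^r\rho)^m-N(\bchi)^m\bigr)
 \le2^{r+1}m\rho\prod_i\Bigl(\frac{|\Omega_i|}{|\Gamma_i|}\Bigr)^{r_i}\sum_{\bchi}N(\bchi)^m .
\]
By orthogonality again, $\prod_i|\Gamma_i|^{-r_i}\sum_{\bchi}N(\bchi)^m$ is the product over $i$ of the left sides of \eqref{eq:crude}. The last display is therefore at most $E\rho$, and \eqref{eq:moments} follows.

For $\Jcal\subseteq\{1,\dots,K\}$ put $Z=\sum_{i\in\Jcal}Z_i$ and $\lambda=\sum_{i\in\Jcal}\lambda_i\le H^4$. Vandermonde's identity and \eqref{eq:moments} give $\E(Z)_r=\lambda^r+O(\exp(-T^{9/10}/5))$ for $r\le r_0$. Since $\lambda^{r_0}/r_0!\le\e^{-H^5}$, Bonferroni's inequalities give $\PP(Z=0)=\e^{-\lambda}+O(\e^{-H^5})$. Inclusion--exclusion over the $2^K$ sets $\Jcal$ completes the proof.
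\end{proof}

For small moduli an upper bound on point masses is enough.

\begin{lemma}[Small groups]\label{lem:smallgroup}
Let $\Gamma$ be an abelian group of order at most $w$. Let $X_1,\dots,X_m$, with $m\ge T/2$, be independent random elements of $\Gamma$, each taking any given value with probability at most $4/|\Gamma|$. Then some nonempty subset product equals $1$ with probability $1-O(\e^{-cT})$.
\end{lemma}

\begin{proof}
Divide the variables into $32$ blocks, each of size at least $T/65$. Reveal the variables of a block one at a time, and let $\Sigma$ be the set of subset products formed so far, including the empty one. While $|\Sigma|\le|\Gamma|/16$, the next variable $X$ satisfies
\[
 \E|\Sigma\cap X\Sigma|\le4|\Sigma|^2/|\Gamma|\le|\Sigma|/4 .
\]
So $|\Sigma|$ grows by a factor of at least $3/2$ with conditional probability at least $1/2$. Such growth can happen at most $3W=o(T)$ times. By Chernoff's inequality, with probability $1-O(\e^{-cT})$ every block ends with $|\Sigma|>|\Gamma|/16$.

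Suppose that this happens but no nonempty subset product is $1$. Each block then has $|\Sigma|\ge2$, so $|\Sigma|-1>|\Gamma|/32$. By repeated use of \ref{Scherk}, the product of the $32$ sets has more than $|\Gamma|$ elements, which is impossible.
\end{proof}

\section{The model sums}

For a cutoff $g$, put
\[
 B_g(x):=\sum_{n\le x}\ \prod_{p\mid n}g\bigl(\log p-\log\tau(n)\bigr).
\]
In this section $\eta:=T^{-1/(100C_0)}$, with $C_0$ as in \ref{Baker}.

Let $Y=Y_0+y$ with $|y|\le2\ell\sqrt T$. Choose a random integer $n$ with probability $g_Y(n)\tau(n)^\kappa n^{-\sigma}/F_g(Y)$, and put $U=\log n$ and $V=\log\tau(n)$. The exponents of the primes in $n$ are independent. Let $U_0,V_0$ be the contributions of the primes $p\le w_0$. Put $t=\nu(\R)$, and let $\mathsf u$ have law $\nu/t$, with mean $\mu$ and variance $\varsigma^2$. Define
\[
 \bar U:=\E U_0+t\mu,\qquad \bar V:=\E V_0+\alpha t .
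\]
For $j=1,2$ we have $\int u^j\,d\nu=zY^jI^{(j)}+O(\ell T^j)$. Combining this with \eqref{eq:saddle} and \eqref{eq:mass}--\eqref{eq:small1} gives
\begin{equation}\label{eq:means}
 \bar U=L+zI'y+O(T\ell),\qquad
 \bar V=Y_0+\alpha z\log(Y/Y_0)+O(\ell)=Y_0+O(\ell^2).
\end{equation}
Using also \eqref{eq:YzI} and $\Delta\sim I^2/s^2$, we find that, up to factors $1+O(T^{-1/3})$,
\begin{equation}\label{eq:params}
 t=zI\asymp T,\qquad \mu=\alpha zI'\asymp T,\qquad \varsigma=\alpha z\sqrt\Delta\asymp T/\ell .
\end{equation}
Let $\phi$ be the Gaussian density
\[
 \phi(u,v):=\phi_0\exp\Bigl(-\frac{N^2}{2t}-\frac{(u-\bar U-\mu N)^2}{2t\varsigma^2}\Bigr),\qquad
 N:=\frac{v-\bar V}{\alpha},\qquad \phi_0:=\frac1{2\pi\alpha t\varsigma}\asymp\frac\ell{T^2}.
\]

\begin{lemma}[Local limit theorem]\label{lem:llt}
For every axis-parallel square $\Qcal$ of side $\eta$,
\[
 \PP\bigl((U,V)\in\Qcal\bigr)=\int_\Qcal\phi+O(\eta^3\phi_0).
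\]
\end{lemma}

\begin{proof}
Let $\varphi(\xi,\theta)=\E\e^{i(\xi U+\theta V)}$, and let $\varphi_0$ be the characteristic function of $(U_0,V_0)$. Put $\psi=\xi\mu+\alpha\theta$. For $|\xi|,|\theta|\le\eta^{-2}$, formula \eqref{eq:large} gives
\[
 \varphi=\varphi_0\exp\Bigl(t\bigl(\E\e^{i\xi(\mathsf u-\mu)+i\psi}-1\bigr)+O(T^{-10})\Bigr).
\]
The variable $s(1-\mathsf u/Y)$ has density comparable to $g(-vY/s)\e^{-v}/(1-v/s)$ on $v<s(1-\ell^3/Y)$. Its third absolute moment is therefore bounded, and its density is $\gg1$ on $[1,2]$. It follows that
\[
 \E|\mathsf u-\mu|^3\ll\varsigma^3,\qquad 1-|\E\e^{i\xi\mathsf u}|\gg\min(1,\xi^2\varsigma^2).
\]
Also $\E\e^{i\xi(\mathsf u-\mu)}=1+O(\min(1,\xi^2\varsigma^2))$. Together these estimates give
\[
 1-\operatorname{Re}\E\e^{i\xi(\mathsf u-\mu)+i\psi}\gg\min(1,\xi^2\varsigma^2)+\|\psi/2\pi\|^2 .
\]
Hence $\varphi\ll\e^{-c\ell^2}$ unless, for some integer $j$,
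\begin{equation}\label{eq:arc}
 |\xi|\varsigma\le\ell/\sqrt T,\qquad |\psi-2\pi j|\le\ell/\sqrt T .
\end{equation}
In that case $\xi\ll\ell^2T^{-3/2}$ and $\theta=2\pi j/\alpha+O(\ell^2T^{-1/2})$.

Suppose that $j\ne0$, and consider the primes $3z<p\le6z$. The exponent of $p$ equals $1$ with probability $\gg1$, and equals $2$ with probability $\gg3^\kappa z^{-2}\ge z^{-0.42}$. The corresponding phases differ by $\xi\log p+\theta\log(3/2)$. By \ref{Baker}, this is at distance $\gg T^{-1/50}$ from $2\pi\Z$. Consequently
\[
 |\varphi_0|\le\exp\bigl(-cz^{0.58}T^{-1/25}/\log z\bigr)\le\exp(-T^{1/5}).
\]

Suppose that $j=0$. By \eqref{eq:smallvar}, $\varphi_0=\e^{i(\xi\E U_0+\theta\E V_0)}(1+O(T^{-1/3}))$. Taylor's formula then gives
\[
 \varphi=\bigl(1+O(T^{-1/3})\bigr)\exp\Bigl(i(\xi\bar U+\theta\bar V)-\frac t2(\psi^2+\xi^2\varsigma^2)\Bigr).
\]
The exponential is the characteristic function $\widehat\phi$ of $\phi$. Outside the present region it is $O(\e^{-c\ell^2})$, and $\int|\widehat\phi|\ll\phi_0$. We conclude that
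\begin{equation}\label{eq:L1}
 \iint_{|\xi|,|\theta|\le\eta^{-2}}|\varphi-\widehat\phi|\ll T^{-1/3}\phi_0 .
\end{equation}

Apply \ref{Selberg} with $N=\eta^{-2}$ to the two sides of $\Qcal$, obtaining functions $h_1^\pm,h_2^\pm$. Then $h_1^+h_2^+$ majorizes $\one_\Qcal$, and $h_1^+h_2^-+h_1^-h_2^+-h_1^+h_2^+$ minorizes it. Both are at $L^1$-distance $O(\eta^3)$ from $\one_\Qcal$. Fourier inversion and \eqref{eq:L1} prove the lemma.
\end{proof}

\begin{theorem}[Model asymptotic]\label{thm:model}
For every cutoff $g$,
\[
 B_g(x)=\bigl(1+O(\eta\ell^3)\bigr)\frac{\e^{\kappa\gamma_g}M}{\sqrt{2\pi\Vcal}} .
\]
\end{theorem}

\begin{proof}
The weight $g_Y(n)$ is nondecreasing in $Y$. By Rankin's trick, the integers with $\log\tau(n)\le W$ contribute at most $x^\sigma F_g(W)\le x\e^{-T\ell^2/4}$. For $W\le Y\le L$, those with $Y-1<\log\tau(n)\le Y$ contribute at most
\[
 x^\sigma\e^{-\kappa(Y-1)}F_g(Y)\le M\exp\bigl(-D(Y)+O(\ell^2)\bigr).
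\]
By \eqref{eq:D} and convexity, $D(Y)\gg\ell^3$ for $|Y-Y_0|\ge\frac12\ell\sqrt T$. So the range $|\log\tau(n)-Y_0|>\ell\sqrt T$ contributes $O(M\e^{-c\ell^3})$.

Cover the remaining range of $\log\tau(n)$ by consecutive intervals $J$ of length $\eta$. The contribution of $J$ lies between the two values of
\[
 \sum_{\substack{n\le x\\ \log\tau(n)\in J}}g_Y(n)
 =F_g(Y)\,\E\bigl(\e^{\sigma U-\kappa V}\one_{U\le L,\ V\in J}\bigr)
\]
obtained by taking $Y$ to be an endpoint of $J$. Cut $(-\infty,L]$ into intervals of length $\eta$, and use Lemma~\ref{lem:llt}, the bound $|\nabla\phi|\ll T^{-1/3}\phi_0$, and \eqref{eq:euler}. For either endpoint the result is
\begin{equation}\label{eq:slice}
 \eta M\e^{\kappa\gamma_g-D(Y)}\bigl(\phi(L,Y)+O(\eta\ell\phi_0)\bigr).
\end{equation}

At $(u,v)=(L,Y)$, \eqref{eq:means} and \eqref{eq:params} give
\[
 N=y/\alpha+O(\ell^2),\qquad L-\bar U-\mu N=-2zI'y+O(T^{7/6}\ell).
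\]
Also $D(Y)=sI'y^2/(\alpha^2zI^2)+O(T^{-1/3})$, by \eqref{eq:saddle}, \eqref{eq:YzI} and \eqref{eq:D}. Put $\beta=\alpha^2z^2I\sqrt\Delta$. Then, up to a factor $1+O(T^{-1/4})$,
\[
 \e^{-D(Y)}\phi(L,Y)
 =\frac1{2\pi\beta}\exp\Bigl(-\frac{y^2}{2\alpha^2zI}\Bigl(1+\frac{4I'^2}{\Delta}+\frac{2sI'}{I}\Bigr)\Bigr)
 =\frac1{2\pi\beta}\exp\Bigl(-\frac{\Vcal y^2}{2\beta^2}\Bigr).
\]
The last expression is a Gaussian of width $\asymp\sqrt T/\ell$, with integral $(2\pi\Vcal)^{-1/2}\asymp T^{-3/2}$. Now sum \eqref{eq:slice} over $J$. The error terms total $O(M\e^{\kappa\gamma_g}\eta\ell^3T^{-3/2})$, and the theorem follows.
\end{proof}

\section{Prime layers and boxes}

Let $\Scal$ be the set of integers $a$ such that $p^2\mid a$ whenever $p\mid a$ and $p>w$. A \emph{tuple} is a sequence $\nn=(a;q_1,\dots,q_k)$, where $a\in\Scal$, $k\ge0$, and the \emph{entries} $q_j$ are primes exceeding $w$. Give it \emph{mass} $1/k!$, and put
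\[
 |\nn|:=aq_1\cdots q_k,\qquad \tau(\nn):=\tau(a)2^k .
\]
A tuple is \emph{proper} if its entries are distinct and do not divide $a$. In that case $\tau(\nn)=\tau(|\nn|)$. Every integer is represented by proper tuples of total mass one. On proper tuples put $\mathsf a(\nn):=\one_\Acal(|\nn|)$ and $\mathsf b(\nn):=b(|\nn|)$, and let both functions vanish on other tuples. Then $A(x)$ and $B(x)$ are the mass-weighted sums of $\mathsf a$ and $\mathsf b$ over $|\nn|\le x$.

For $W\le Y\le L$, comparison of the Euler factors at primes $p>w$ gives
\begin{equation}\label{eq:tuplesum}
 \sum_{\nn:\ \text{all }q_j\le\e^Y}\frac{\tau(\nn)^\kappa}{k!\,|\nn|^\sigma}
 =\sum_{a\in\Scal}\frac{\tau(a)^\kappa}{a^\sigma}\exp\Bigl(z\sum_{w<q\le\e^Y}q^{-\sigma}\Bigr)\ll F(Y).
\end{equation}
Let $\PP_Y$ be the probability measure obtained by normalizing the terms of this sum. Under $\PP_Y$, the exponents in $a$ of the primes $p\le w$ are independent copies of the variables $j_p$. The entries are independent of $a$ and form a Poisson process of intensity $zq^{-\sigma}$ on the primes in $(w,\e^Y]$.

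Let $\Ecal$ be a set of tuples with $|\nn|\le\e^3x$, with $\tau(\nn)\ge\e^{Y-u}$, and with all entries at most $\e^Y$. Rankin's trick and \eqref{eq:euler} give
\begin{equation}\label{eq:rankin}
 \operatorname{mass}(\Ecal)\ll M\e^{\kappa u-D(Y)}\,\PP_Y(\Ecal).
\end{equation}
When $Y=W$, we also have $\operatorname{mass}(\Ecal)\ll x\e^{-T\ell^2/4}$, with no condition on $\tau(\nn)$.

Let $\delta$ be the reciprocal of an integer, with $\exp(-T^{1/10})\le\delta\le1/T$. Partition the primes in $(w,\e^{\lceil3T\ell\rceil}]$ into \emph{layers} $\Pcal$, each consisting of the primes in an interval $(X,X\e^\delta]$ with $\log X\in\delta\Z$. We say that this layer lies \emph{above} $X'$ if $X\ge X'$. The prime number theorem gives
\begin{equation}\label{eq:layer}
 |\Pcal|\sim\delta X/\log X,\qquad\text{and so}\qquad |\Pcal|\ge w^{9/10}.
\end{equation}

\begin{lemma}[High-moment cleaning]\label{lem:clean}
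Let $1\le K\le T^{1/20}$ and $\rho_K:=\exp(-T/(K\ell^4))$. There is a set $\Bcal$ of at most $w^{1/10}$ primes with the following property. Let $\chi$ be a nonprincipal character whose modulus is a product of at most $K$ distinct primes, all at most $\e^{4T\ell}$ and none in $\Bcal$. Then, for every layer $\Pcal$,
\[
 \Bigl|\sum_{q\in\Pcal}\chi(q)\Bigr|\le\rho_K|\Pcal| .
\]
\end{lemma}

\begin{proof}
Put $Q=\e^{4KT\ell}$ and $m=\lceil9K\ell^2\rceil$, so that $w^m\ge Q^2$. Fix a layer, and let $S(\chi)$ be the sum in question. The coefficients of $S(\chi)^m$ are supported on $[1,(2X)^m]$, and their squares sum to at most $m!\,|\Pcal|^m$. By \ref{LS}, the number of primitive characters of conductor at most $Q$ with $|S(\chi)|>\rho_K|\Pcal|/2$ is
\[
 \ll\Bigl(\frac{8mX}{\rho_K^2|\Pcal|}\Bigr)^m\le\rho_K^{-3m}=\exp\bigl(O(T/\ell^2)\bigr)=w^{o(1)} .
\]
Let $\Bcal$ consist of the prime factors of all these conductors, for all layers. There are $w^{o(1)}$ layers, so $|\Bcal|=w^{o(1)}$. A character as in the statement is induced by a primitive character that was not counted. The two characters differ at no more than $K\le\rho_K|\Pcal|/2$ primes.
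\end{proof}

\begin{definition}
A \emph{box} is a set of tuples $\Ccal=\{a\}\times\Pcal_1\times\dots\times\Pcal_k$, where the $\Pcal_j$ are layers, such that $\tau(\Ccal):=\tau(a)2^k\le\e^{2T}$ and some member has $|\nn|\le x$. We write $\PP_\Ccal$ and $\E_\Ccal$ for the uniform distribution on $\Ccal$, under which the entries are independent.
\end{definition}

In a box we have $k\le3T$, and every member satisfies $|\nn|\le\e^{3T\delta}x\le\e^3x$. Layers of a box are counted with multiplicity.

\section{Removing large prime factors}

Call a quantity \emph{negligible} if it is $O(M\e^{-H/2})$. In this section we take $\delta=1/\lceil T\rceil$ and
\[
 K:=\lceil\ell^3\rceil,\qquad h:=\lceil\ell^{11}\rceil,\qquad R:=\lceil\ell^{15}\rceil .
\]

\begin{lemma}[Simultaneous witnesses for large primes]\label{lem:large}
Let $\Ccal$ be a box, let $\tau=\tau(\Ccal)$, and let $u\ge0$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em]
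\item If some layer of $\Ccal$ lies above $\tau\e^u$, then $\E_\Ccal(\mathsf a+\mathsf b)\le T^5\e^{-u}$.
\item If $R$ layers of $\Ccal$ lie above $\tau\e^u$, then $\E_\Ccal(\mathsf a+\mathsf b)\le(T^6\e^{-u})^K+\e^{-T\ell^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mathsf b$ is at most $\e^{-u}$ in (a), and at most $\e^{-Ru}$ in (b). It remains to treat $\mathsf a$.

A witness for $q_i$ is a divisor $d>1$ of $|\nn|/q_i$, and $d-1$ has at most $2L$ prime factors. Once the other entries are fixed, at most $2L\tau$ values of $q_i$ can therefore have a witness. By \eqref{eq:layer}, these form a proportion at most $\frac12T^5\e^{-u}$ of a layer above $\tau\e^u$. This proves (a).

For (b), mark $R$ indices whose layers lie above $\tau\e^u$, and take $\Bcal$ from Lemma~\ref{lem:clean}. Given a tuple with $\mathsf a=1$, choose for each marked $i$ a witness
\begin{equation}\label{eq:shape}
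 d_i=a_i\prod_{j\in S_i}q_j,\qquad a_i\mid a,\quad i\notin S_i .
\end{equation}
Call it \emph{long} if $|S_i|\ge2h$. One of the following three cases occurs.

\emph{Case 1: at least $K$ marked entries lie in $\Bcal$.} This has probability at most $R^Kw^{-4K/5}\le\e^{-3T\ell^2/4}$.

\emph{Case 2: at least $K$ marked entries outside $\Bcal$ have long witnesses.} Fix a set $\Ical$ of $K$ such indices and the pairs $(a_i,S_i)$ for $i\in\Ical$. There are at most $(R\tau)^K$ choices. Condition on distinct values $q_i\notin\Bcal$ for $i\in\Ical$. The probability that $d_i\equiv1\pmod{q_i}$ for all $i\in\Ical$ is
\[
 \prod_{i\in\Ical}\frac1{q_i-1}\sum_{(\chi_i\bmod q_i)}\E\prod_{i\in\Ical}\chi_i(d_i).
\]
Suppose that some $\chi_i$ is nonprincipal. Then each $q_j$ with $j\in S_i\setminus\Ical$ enters the product through a nonprincipal character of the kind covered by Lemma~\ref{lem:clean}. There are at least $h$ such $j$, so by independence the expectation has modulus at most $\rho_K^h$. Since $\tau\le\e^{2T}$ and $\rho_K^h=\exp(-(1+o(1))T\ell^4)$, this case has probability at most
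\[
 (R\tau)^K\bigl((2/(\tau\e^u))^K+\rho_K^h\bigr)\le(2R\e^{-u})^K+\e^{-T\ell^3}.
\]

\emph{Case 3: at least $R-2K$ marked entries have witnesses that are not long.} Join two of these indices $i,j$ if $j\in S_i$ or $i\in S_j$. Every subgraph has a vertex of degree less than $4h$. Hence there is an independent set of size at least $(R-2K)/(4h)\ge K$; let $\Ical$ be one of size $K$. Each $q_i$ with $i\in\Ical$ then has a witness dividing $a\prod_{j\notin\Ical}q_j$. For fixed $\Ical$, condition on the entries outside $\Ical$ and apply the argument of (a) to the $K$ remaining independent entries. This case has probability at most $(RT^5\e^{-u})^K$.

Adding the three estimates proves (b).
\end{proof}

\begin{proposition}[Localization]\label{prop:localize}
The integers $n\le x$ that have $\tau(n)>\e^{2T}$, or that are exactly divisible by a prime $q>\max(w,\tau(n)\e^H)$, contribute negligibly to $A(x)$ and to $B(x)$.
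\end{proposition}

\begin{proof}
Take $Y=L$ in Lemma~\ref{lem:euler}. Since $2\kappa\sim\ell/\alpha$, the number of $n\le x$ with $\tau(n)>\e^{2T}$ is at most
\[
 x\e^{-2\kappa T}F(L)\le x\e^{-1.4T\ell},
\]
which is negligible. Assume henceforth that $\tau(n)\le\e^{2T}$.

Suppose that $p=P^+(n)>\e^{2T\ell}$. Then $b(n)\le\e^{2T-2T\ell}$. If $n\in\Acal$, then $n/p$ determines $p$ up to $2L\e^{2T}$ possibilities. These integers therefore contribute $O(xL\e^{2T-2T\ell})$ to both sums, which is negligible.

The remaining integers are represented in boxes having a layer above $\tau\e^{H-1}$, where $\tau=\tau(\Ccal)$. For such a box, let $Y$ be the least integer with $Y\ge\max(W,\log\tau)$ such that fewer than $R$ of its layers lie above $\e^Y$. Put $u=\lceil Y-\log\tau\rceil$. There are $O(T^3)$ possible pairs $(Y,u)$.

Allowing fewer than $R$ entries in $(\e^Y,\e^{4T\ell}]$ multiplies the sum \eqref{eq:tuplesum} by at most
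\[
 \sum_{j<R}\Bigl(z\sum_{q\le\e^{4T\ell}}q^{-\sigma}\Bigr)^j=\exp\bigl(O(R\ell^3)\bigr)\le\exp(\ell^{19}),
\]
because $q^{1-\sigma}\le\exp(4T\ell s/W)=\exp(O(\ell^3))$. Arguing as for \eqref{eq:rankin}, we see that the boxes with $Y=W$ have negligible mass, and that those with a given pair $(Y,u)$ have mass
\begin{equation}\label{eq:entropy}
 \ll M\exp(\kappa u+\ell^{19}).
\end{equation}

If $u\le H/\ell^2$, we multiply \eqref{eq:entropy} by the bound $T^5\e^{1-H}$ of Lemma~\ref{lem:large}(a). The total over these pairs is negligible.

If $u>H/\ell^2$ and $Y>W$, the minimality of $Y$ shows that at least $R$ layers lie above $\e^{Y-1}\ge\tau\e^{u-2}$. By Lemma~\ref{lem:large}(b),
\[
 \E_\Ccal(\mathsf a+\mathsf b)\le\e^{-Ku/2}+\e^{-T\ell^2/2}.
\]
The first term is handled by \eqref{eq:entropy}, since $\kappa u-Ku/2\le-H\ell/3$. For the second, the total mass of all boxes is at most
\[
 \e^3x\sum_{a\in\Scal}\frac1a\exp\Bigl(\sum_{w<q\le\e^{4T\ell}}\frac1q\Bigr)\ll xT\ell .
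\]
Both contributions are negligible.
\end{proof}

\section{The asymptotic formula}

We now use much thinner layers, with $\delta=1/\lceil\e^{H^2}\rceil$. Call a box \emph{relevant} if it contains a tuple whose entries are all at most $\tau(\Ccal)\e^H$. By Proposition~\ref{prop:localize}, tuples outside the relevant boxes contribute negligibly to $A(x)$ and $B(x)$.

\subsection{Regular boxes}

A relevant box $\Ccal$, with $\tau=\tau(\Ccal)$, is \emph{regular} if
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=3.1em]
\item $\log\tau\ge T/2$;
\item $P^+(a)\le w$, $\log\tau(a)\le T^{2/3}$, and all but at most $T^{2/3}$ of its layers lie above $w^3$;
\item at most $H^2$ of its layers contain a prime exceeding $\tau/H^2$;
\item every member satisfies $|\nn|\le x$.
\end{enumerate}

\begin{lemma}[Irregular boxes]\label{lem:regular}
The relevant boxes have total mass $O(MT\e^{H\ell})$. Those that are not regular have negligible mass.
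\end{lemma}

\begin{proof}
Attach to a relevant box the integer $Y=\max(W,\lceil\log\tau+H\rceil)\le3T$. All entries in the box are at most $\e^Y$. The boxes with $Y=W$ have negligible mass. If $Y>W$, then $\tau\ge\e^{Y-H-1}$. Since $\kappa\sim\ell/(2\alpha)$, \eqref{eq:rankin} shows that any set $\Ecal$ of tuples in the boxes with this value of $Y$ has mass
\[
 \ll M\e^{H\ell-D(Y)}\,\PP_Y(\Ecal).
\]
This proves the first assertion.

If (R1) fails, then $Y\le T/2+H+1$, whereas $Y_0\sim\alpha T$. So $D(Y)\gg T\ell$ and the mass is negligible. We may now assume that $Y\ge T/2$. It suffices to show that each other failure has $\PP_Y$-probability $O(\e^{-H^2/2})$.

For (R2), we have $\PP_Y(P^+(a)>w)\ll z^2w^{-1/2}$. Also $p^{1-\sigma}\ll1$ for $p\le w^3$, so Lemma~\ref{lem:local} gives
\[
 \sum_{p\le w}\E j_p+z\sum_{w<q\le w^3}q^{-\sigma}\le T^{1/2+o(1)}.
\]
Hence both $\prod_{p\le w}(j_p+1)$ and $2^{\#\{j:\,q_j\le w^3\}}$ have expectation at most $\exp(T^{1/2+o(1)})$, and Markov's inequality applies.

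If (R3) fails, more than $H^2$ entries lie in $(\e^{Y-2H},\e^Y]$. Their number is a Poisson variable of mean $\ll z\e^sH/Y\ll H\ell$. So this has probability at most $\exp(-H^2+O(H\ell))$.

If (R1) and (R2) hold but (R4) fails, then $k\ge1$ and every member of the box satisfies $\bigl|\log|\nn|-L\bigr|\le3T\delta$. Given $a,k,q_2,\dots,q_k$, this confines $q_1$ to $O(T)$ layers. By \eqref{eq:layer}, each layer has conditional probability $O(\delta)$. The failure probability is therefore $O(T\delta)$.
\end{proof}

\subsection{Witnesses in a regular box}

\begin{proposition}[Comparison in a box]\label{prop:box}
In every regular box, $\E_\Ccal\mathsf a=\E_\Ccal\mathsf b+O(\e^{-H^2/3})$.
\end{proposition}

\begin{proof}
By (R1) and (R2), $k\ge0.7T$. By \eqref{eq:layer}, a random member of $\Ccal$ is proper with probability $1-O(w^{-1/2})$. Apply Lemma~\ref{lem:clean} with $K=\lceil H^2\rceil$, noting that $2\rho_K\le\exp(-T^{9/10})$. Let $\Ical$ be the set of indices of the layers in (R3).

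With probability $1-O(w^{-1/2})$, the following holds for every $j$:
\begin{equation}\label{eq:good}
 q_j\notin\Bcal,\text{ and the divisors of }\ a\prod_{i\in\Ical\setminus\{j\}}q_i\ \text{ are incongruent modulo }q_j .
\end{equation}
Indeed, there are at most $\exp(2T^{2/3})$ such divisors. Given the other entries, their differences exclude at most $2L\exp(4T^{2/3})$ values of $q_j$. We treat the prime factors of $|\nn|$ in three groups.

\emph{Primes dividing $a$.} Such a prime $p$ is at most $w$, and at least $T/2$ layers lie above $w^3$. By \ref{BT} and \eqref{eq:layer}, an entry in one of these layers falls in any given reduced class modulo $p$ with probability at most $4/(p-1)$. By Lemma~\ref{lem:smallgroup}, all primes dividing $a$ have witnesses with probability $1-O(L\e^{-cT})$.

\emph{Entries $q_j$ with $j\notin\Ical$.} Condition on a value $q_j=p\notin\Bcal$ modulo which the divisors of $a$ are incongruent. Since $p\le\tau/H^2$, there is an $m\le k-1$ with
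\[
 H^2/2\le\frac{2^m\tau(a)}{p-1}\le H^2 .
\]
Since $p>w$, we have $m\ge T^{9/10}$. Choose $m$ other entries and condition on none of them being $p$; this discards probability $O(w^{-1/2})$. They remain independent, and their nontrivial Fourier coefficients on $(\Z/p\Z)^\times$ are at most $2\rho_K$. Apply Lemma~\ref{lem:poisson} to this single group, with $\Omega_1$ the set of inverses of the divisors of $a$. It shows that $p$ has a witness with probability $1-O(\e^{-H^2/2})$. Hence all entries in this group have witnesses with probability $1-O(T\e^{-H^2/2})$.

\emph{Entries $q_i$ with $i\in\Ical$.} Condition on distinct values of these entries that satisfy \eqref{eq:good}. The other $m=k-|\Ical|$ entries lie in different layers from them. They therefore give independent elements of $\prod_{i\in\Ical}(\Z/q_i\Z)^\times$, with nontrivial Fourier coefficients at most $\rho_K$. Let $\Omega_i$ be the set of inverses modulo $q_i$ of the divisors of $a\prod_{l\in\Ical\setminus\{i\}}q_l$. By \eqref{eq:good}, $|\Omega_i|=\tau(a)2^{|\Ical|-1}$, and none of these divisors is itself a witness for $q_i$. Thus, in the notation of Lemma~\ref{lem:poisson}, the prime $q_i$ has a witness exactly when $Z_i\ge1$, and
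\[
 \lambda_i=\frac{\tau}{2(q_i-1)}\le H^2 .
\]
The conditional probability that all these entries have witnesses is $\prod_{i\in\Ical}(1-\e^{-\lambda_i})+O(\e^{-H^4})$.

We have $\lambda_i=\tau/2q_i+O(H^2/w)$. Combining the three groups gives
\[
 \E_\Ccal\mathsf a=\E_\Ccal\prod_{i\in\Ical}\bigl(1-\e^{-\tau/2q_i}\bigr)+O(\e^{-H^2/3}).
\]
In a proper tuple, each of the $O(L)$ other prime factors is at most $\tau/H^2$, and so contributes a factor $1+O(\e^{-H^2/2})$ to $\mathsf b$. The right side is therefore $\E_\Ccal\mathsf b+O(\e^{-H^2/3})$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Sum Proposition~\ref{prop:box} over the regular boxes, weighted by their masses. By (R4), Proposition~\ref{prop:localize} and Lemma~\ref{lem:regular},
\[
 A(x)-B(x)\ll M\e^{-H/2}+MT\e^{H\ell-H^2/3}\ll M\e^{-H/2}.
\]
Now $B=B_g$ for the cutoff $g(v)=1-\exp(-\frac12\e^{-v})$. The identity
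\[
 \int_0^1\frac{1-\e^{-t}}{t}\,dt-\int_1^\infty\frac{\e^{-t}}{t}\,dt=\gamma
\]
shows that $\gamma_g=\gamma-\log2$. So Theorem~\ref{thm:model} gives $B(x)\gg MT^{-2}$. Since $H\ge L^{1/100}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:expansion}]
Theorems~\ref{thm:comparison} and~\ref{thm:model} give the second formula of Theorem~\ref{thm:main}. The cutoff $g(v)=\one_{v\le\gamma-\log2}$ also has $\gamma_g=\gamma-\log2$, and for this cutoff $B_g(x)$ counts the integers $1<n\le x$ with $P^+(n)\le\e^\gamma\tau(n)/2$, together with $n=1$. Theorem~\ref{thm:model} therefore gives the first formula. The estimates for $s$, $\kappa$ and $\Vcal$ are contained in Lemma~\ref{lem:saddle}.

Finally, $\log(x/A(x))=-\Phi^*+O(\ell)$. Substituting $\ell=\frac12(L_2-\log\alpha)$ in \eqref{eq:Phi-exp} proves the corollary.
\end{proof}

\begin{remark}
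The two factors of $\e^\gamma/2$ have separate origins. The factor $1/2$ arises because a witness must be prime to $p$, which excludes half of the divisors when $p\Vert n$. The factor $\e^\gamma$ arises because the Poisson law replaces a sharp threshold for $\log p$ by one with a Gumbel distribution, whose mean is $\gamma$.
\end{remark}

\end{document}
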